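\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\dot{\mathcal H}}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\allowdisplaybreaks

\title{Nonhomogeneous Boundary Value Problems of the Energy-Critical
Nonlinear Schr\"odinger Equation in a Half Space\footnotetext{2020
{\it Mathematics Subject Classification}. Primary 35Q55; Secondary 35G31, 35B40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the defocusing energy-critical nonlinear Schr\"odinger equation in a half space
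of any dimension $d\ge3$, with a nonzero Dirichlet boundary condition. Global well-posedness
and scattering are proved for arbitrary initial data of finite energy and arbitrarily large
boundary data in a class that is invariant under the scaling of the equation. Global
well-posedness holds in particular for all boundary data locally in
$H^1_tL^2_x\cap L^2_tH^{3/2}_x$, the class used earlier for subcritical powers.
For boundary data that lie only in the optimal trace space, we prove local well-posedness and
show that the solution is global and scatters for an open dense set of data. The proof rests on
the boundary integral operator of Ran, Sun and Zhang and on a scale-invariant a priori estimate
for the Neumann trace of the nonlinear part of the solution.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial-boundary-value problem (IBVP)
\begin{equation}\label{1.1}
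\left\{\begin{array}{l}
iu_t+\Delta u=|u|^{p-2}u,\qquad (x,y)\in\R^d_+:=\R^{d-1}\times(0,\infty),\quad t>0,\\[2pt]
u(x,y,0)=\varphi(x,y),\qquad u(x,0,t)=h(x,t),
\end{array}\right.
\end{equation}
where throughout
\[
d\ge3,\qquad p=\frac{2d}{d-2}.
\]
For $d=3$ this is the quintic nonlinear Schr\"odinger (NLS) equation. The function $h$
describes a source of waves located on the wall $y=0$. The exponent is energy-critical,
which means that the scaling
\begin{equation}\label{1.2}
u(x,y,t)\longmapsto\lambda^{(d-2)/2}u(\lambda x,\lambda y,\lambda^2t)
\end{equation}
preserves both the equation and the energy
$E(u)=\int\big(\frac12|\nabla u|^2+\frac1p|u|^p\big)$.

On $\R^d$, every solution of finite energy is global and scatters. After Bourgain's work on
radial data \cite{Bo}, this was proved by Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT} for $d=3$, by Ryckman and Visan \cite{RV} for $d=4$, and by Visan \cite{V} for
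$d\ge5$. Odd reflection gives the same conclusion for \eqref{1.1} when $h=0$.

Less is known when $h\ne0$. Strauss and Bu \cite{SB} constructed global weak solutions for all
defocusing powers and for $C^3$ boundary data, without uniqueness or continuous dependence.
Well-posedness on the half line is due to Carroll and Bu \cite{CB}, Holmer \cite{Ho}, and Bona,
Sun and Zhang \cite{BSZ}. For the half plane, Ran, Sun and Zhang \cite{RSZ} identified the
optimal space of boundary data and proved Strichartz estimates for the associated boundary
integral operator. They deduced local well-posedness, and also global well-posedness in $H^1$
for boundary data of the class
\begin{equation}\label{1.3}
H^1\big(0,T;L^2_x\big)\cap L^2\big(0,T;H^{3/2}_x\big).
\end{equation}
Audiard \cite{A} obtained Strichartz estimates that are global in time, with applications to
small data. Further local results are in \cite{HM,HY}. Recently Fan, Li and Liu \cite{FLL}
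developed a local and a global theory in $H^s(\R^d_+)$, $0\le s<5/2$, for subcritical powers.

All the large-data global well-posedness theorems for nonzero boundary data that we know of
are subcritical. In that case the life span is bounded below in terms of the norm of the data,
so an a priori bound is all that is required. This argument is not available for \eqref{1.1}.
In addition, the known bounds for the energy use the norm of $h_t$ in $L^2$, which is not
invariant under \eqref{1.2}. Our aim is to extend the theorem of \cite{CKSTT,RV,V} to the IBVP
\eqref{1.1}, with large data and with hypotheses that respect the scaling.

Let $\dot H^1=\{u\in L^p(\R^d_+):\nabla u\in L^2\}$, with norm $\|\nabla u\|_2$, and let
$\dot H^1_0$ be the subspace of functions with zero trace. For $s=0,1$, let $\HH^s$ consist of
the distributions $h$ on $\R^{d-1}\times\R$ whose Fourier transform is a function satisfying
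\[
\|h\|_{\HH^s}^2=\iint\big(|\tau|+|\xi|^2\big)^s\,\big|\tau+|\xi|^2\big|^{1/2}
|\hat h(\xi,\tau)|^2\,d\xi\,d\tau<\infty .
\]
This is the homogeneous version of the optimal space of \cite{RSZ}. The reciprocal of the
weight is locally integrable because $d\ge3$. Hence $\HH^s$ is a Hilbert space of tempered
distributions, and $C_c^\infty$ is dense in it. By Proposition \ref{p3.1} below, an element of
$\HH^1$ has a well-defined value at each time. We call $(\varphi,h)\in\dot H^1\times\HH^1$
\emph{compatible} if $\varphi|_{y=0}=h(\cdot,0)$. We write
\[
\|u\|_{S^0(I)}=\|u\|_{L^\infty(I;L^2(\R^d_+))}+\|u\|_{L^2(I;L^p(\R^d_+))},\qquad
\|u\|_{S^1(I)}=\|\nabla u\|_{S^0(I)},
\]
and $W_D(t)$ denotes the linear Schr\"odinger group on $\R^d_+$ with zero Dirichlet condition.

\begin{defn}\label{d1.1}
A solution on a time interval $I$ is a function $u\in C(I;\dot H^1)$ that satisfies the
equation in the sense of distributions and has trace $h(\cdot,t)$ for every $t\in I$. A
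solution on $[0,\infty)$ scatters if $\|u\|_{S^1([0,\infty))}<\infty$ and there is
$u_+\in\dot H^1_0$ such that $\|\nabla(u(t)-W_D(t)u_+)\|_2\to0$ as $t\to\infty$.
\end{defn}

\begin{defn}\label{d1.2}
For an interval $I$, the space $\B(I)$ consists of the sums $b=\sum_jb_j$, where
$b_j\in L^2(\R^{d-1}\times I)$ vanishes for $t$ outside a bounded interval $I_j\subset I$ and
\[
\sum_j|I_j|^{1/4}\|b_j\|_{L^2}<\infty .
\]
The norm $\|b\|_{\B(I)}$ is the infimum of this quantity over all such representations.
\end{defn}

By H\"older's inequality the series converges in $L^{4/3}_tL^2_x$. Both $\|h\|_{\HH^1}$ and
$\|h_t\|_{\B(0,\infty)}$ are unchanged by \eqref{1.2}. Our first result requires only that $h$
lie in the optimal space.

\begin{thm}\label{t1.3}
Let $(\varphi,h)\in\dot H^1\times\HH^1$ be compatible.
\begin{itemize}
\item[(i)] The IBVP \eqref{1.1} has a unique maximal solution, defined on an interval
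$[0,T^*)$, and $\|u\|_{S^1([0,T])}<\infty$ for $T<T^*$.
\item[(ii)] Let $I=[0,T]$ with $T<T^*$, or let $I=[0,\infty)$ if $u$ scatters. If compatible
pairs $(\varphi_n,h_n)$ converge to $(\varphi,h)$ in $\dot H^1\times\HH^1$, then their
solutions exist on $I$ for large $n$ and converge to $u$ in $S^1(I)$.
\item[(iii)] If $\sup_{t<T^*}E(u(t))<\infty$, then $T^*=\infty$ and $u$ scatters.
\end{itemize}
\end{thm}

The main result is the following. It involves no smallness and no symmetry assumption.

\begin{thm}[global well-posedness and scattering]\label{t1.4}
Let $(\varphi,h)\in\dot H^1\times\HH^1$ be compatible, and assume that $h_t\in\B(0,T)$ for
every finite $T$. Then $T^*=\infty$, and
\begin{equation}\label{1.4}
\sup_{0\le t\le T}E(u(t))\le C_d\Big(E(\varphi)+\|h\|_{\HH^1}^2+\|h\|_{\HH^1}^p
+\|h_t\|_{\B(0,T)}^2\Big).
\end{equation}
The norm $\|u\|_{S^1([0,T])}$ is bounded by a function of $d$ and of the right side of
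\eqref{1.4}. If $h_t\in\B(0,\infty)$, then $u$ scatters.
\end{thm}

For example, the theorem gives scattering for every sum
\[
h=\sum_jc_j\lambda_j^{(d-2)/2}h_0\big(\lambda_j(x-x_j),\lambda_j^2(t-t_j)\big),\qquad
h_0\in C_c^\infty,\quad\sum_j|c_j|<\infty,
\]
whatever the scales $\lambda_j$ and the centers $(x_j,t_j)$. Such data can be unbounded and can
concentrate in finite time, and $h_t$ need not be locally square integrable. We also obtain
the following.

\begin{thm}\label{t1.5}
\begin{itemize}
\item[(i)] Let $\varphi\in H^1(\R^d_+)$, let $h$ belong to \eqref{1.3} for every finite $T$,
and let $\varphi|_{y=0}=h(\cdot,0)$. Then \eqref{1.1} has a unique solution in
$C([0,\infty);H^1(\R^d_+))$. If $h$ belongs to \eqref{1.3} with $T=\infty$, the solution
scatters.
\item[(ii)] Among all compatible pairs in $\dot H^1\times\HH^1$, those whose solution is global
and scatters form an open dense set.
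\end{itemize}
\end{thm}

Part (i) includes the data of Strauss and Bu on the half space. We do not prove that
\emph{every} compatible pair in $\dot H^1\times\HH^1$ has a global solution. By Theorem
\ref{t1.3}, the only possible obstruction is that the boundary supplies an unbounded amount of
energy in finite time.

The proof starts from the idea of \cite{RSZ}. The boundary datum is carried by an explicit
linear wave $w=W_b[h]$, whose Strichartz norms are controlled by the optimal norm of $h$. Two
further steps are needed.

First, the energy must be bounded. Its variation is governed by the pairing of $h_t$ with
$g=\partial_y(u-w)|_{y=0}$. We prove that
\begin{equation}\label{1.5}
\int_I\!\int_{\R^{d-1}}|g|^2\,dx\,dt\le C_d\,|I|^{1/2}
\Big(\sup_tE(u(t))+\|h\|_{\HH^1}^2+\|h\|_{\HH^1}^p\Big)
\end{equation}
for every $h\in\HH^1$ and every interval $I$. The space $\B$ is made to be paired with this
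estimate. The use of a momentum identity to bound a Neumann trace goes back to \cite{CB,SB},
and localizing such an identity at the distance $|I|^{1/2}$ is Bourgain's device \cite{Bo}.
Here the identity is applied to $u-w$, and the resulting error is controlled by the endpoint
Strichartz norm of $w$. This is why neither finite mass nor extra regularity of $h$ is needed
in \eqref{1.5}.

Second, we compare $u$ with solutions on $\R^d$, following the perturbative scheme of Tao,
Visan and Zhang \cite{TVZ}. The comparison cannot be made with the odd extension of $u-w$,
because the error in its equation jumps across $y=0$. We remove the jump by subtracting the
first nonlinear iterate of $w$ as well.

Section 2 converts \eqref{1.1} to an integral equation and states the results that we quote.
The linear estimates are in Section 3. Theorem \ref{t1.3} is proved in Section 4, and Theorems
\ref{t1.4} and \ref{t1.5} in Section 5.

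\section{Formulation of the problem}

Put $f(u)=|u|^{p-2}u$ and $F(u)=|u|^p/p$, and let $f'$ be the real differential of $f$. Unless
otherwise stated, constants depend only on $d$. On $\R^d_+\times I$ we use the spaces
\[
Z(I)=L^{\frac{2(d+2)}{d-2}},\qquad V(I)=L^{\frac{2(d+2)}{d}},\qquad
V'(I)=L^{\frac{2(d+2)}{d+4}},
\]
and the norms
\[
\|u\|_X=\|u\|_Z+\|\nabla u\|_V,\qquad\|G\|_N=\|G\|_{L^2_{x,y,t}}+\|\nabla G\|_{V'} .
\]
Interpolation and Sobolev's inequality give $\|u\|_V\lesssim\|u\|_{S^0}$ and, for
$u\in C(I;\dot H^1)$, $\|u\|_X\lesssim\|u\|_{S^1}$. H\"older's inequality gives
\begin{equation}\label{2.1}
\big\||u|^{p-2}v\big\|_{V'}\le\|u\|_Z^{p-2}\|v\|_V,\qquad
\big\||u|^{p-2}v\big\|_{L^2}\le\|u\|_Z^{p-2}\|v\|_Z,\qquad
\|f(u)\|_N\lesssim\|u\|_Z^{p-2}\|u\|_X .
\end{equation}

The group $W_D(t)$ is the action of $e^{it\Delta}$ on odd extensions. Set
\[
\Phi_{t_0}G(t)=-i\int_{t_0}^tW_D(t-s)G(s)\,ds .
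\]
The Strichartz estimates of Keel and Tao \cite{KT} yield, for $\phi\in L^2$ and
$\psi\in\dot H^1_0$,
\begin{equation}\label{2.2}
\|W_D\phi\|_{S^0}\lesssim\|\phi\|_2,\qquad\|W_D\psi\|_{S^1}\lesssim\|\nabla\psi\|_2,\qquad
\|\Phi_{t_0}G\|_{S^0}\lesssim\|G\|_{L^1_tL^2+V'+L^2_tL^{p'}} .
\end{equation}

Let $\mathcal D$ be the set of $h$ such that $\hat h$ is smooth and has compact support
disjoint from the paraboloid $\tau+|\xi|^2=0$. It is dense in $\HH^0$, in $\HH^1$, and in any
intersection of these spaces with each other or with $L^2$. For $h\in\mathcal D$ the
\emph{boundary integral operator} is
\begin{equation}\label{2.3}
W_b[h](x,y,t)=(2\pi)^{-d}\iint e^{i(x\cdot\xi+t\tau)-y\zeta}\,\hat h(\xi,\tau)\,d\xi\,d\tau ,
\end{equation}
where $\zeta=(\tau+|\xi|^2)^{1/2}$ if $\tau+|\xi|^2>0$, and
$\zeta=-i\,|\tau+|\xi|^2|^{1/2}$ otherwise. It solves the linear equation for all $t\in\R$ and
has trace $h$. We impose no initial condition on it, so that a single function can be used on
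all time intervals.

In Section 3 the operator is extended to $\HH^1$. From now on, for a solution $u$, we write
\[
w=W_b[h],\qquad v=u-w .
\]
Then $v\in C(I;\dot H^1_0)$ and $iv_t+\Delta v=f(u)$. The right side lies in $C(I;L^{p'})$, and
$L^{p'}$ embeds in the dual of $\dot H^1_0$. Duhamel's formula therefore shows that a function
$u\in C(I;\dot H^1)$ with $u(t_0)|_{y=0}=h(\cdot,t_0)$ is a solution if and only if
\begin{equation}\label{2.4}
u=U+\Phi_{t_0}f(u),\qquad U(t)=w(t)+W_D(t-t_0)\big(u(t_0)-w(t_0)\big).
\end{equation}

We quote two theorems on the equation $i\phi_t+\Delta\phi=f(\phi)$ in the whole space. In their
statements all norms are taken over $\R^d$.

\begin{thm}[\cite{CKSTT,RV,V}]\label{t2.1}
For every $K$ there is $L(K)<\infty$ such that the solution with
$\|\nabla\phi(t_0)\|_2\le K$ is global and satisfies $\|\phi\|_{Z(\R)}\le L(K)$.
\end{thm}

\begin{thm}[\cite{TV}; see {\cite[Theorem 3.8]{KV}}]\label{t2.2}
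For all $K,L$ there is $\eps(K,L)>0$ with the following property. Let $J=[t_0,t_1]$, and let
$\tilde v\in C(J;\dot H^1(\R^d))$ satisfy $i\tilde v_t+\Delta\tilde v=f(\tilde v)+e$ with
\[
\sup_J\|\nabla\tilde v\|_2\le K,\qquad\|\tilde v\|_{Z(J)}\le L,\qquad
\|\nabla e\|_{V'(J)}\le\eps(K,L).
\]
Then the solution $\phi$ with $\phi(t_0)=\tilde v(t_0)$ satisfies
$\|\phi-\tilde v\|_{Z(J)}\le1$.
\end{thm}

\section{Estimates for the boundary integral operator}

Estimates of the kind given in this section are known; see \cite{RSZ,A,FLL}. We need them in
scale-invariant form and at the endpoint $L^2_tL^p$, so we include short proofs. The splitting
below is that of \cite{RSZ}. The treatment of the evanescent part as an average of dilations
follows Erdo\u gan and Tzirakis \cite{ET}.

\begin{prop}\label{p3.1}
For $s=0,1$ the operator $W_b$ extends to $\HH^s$, and
\begin{equation}\label{3.1}
\|W_b[h]\|_{S^s(\R)}\lesssim\|h\|_{\HH^s}.
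\end{equation}
If $h\in\HH^0$, then $W_b[h]\in C(\R;L^2)$. If $h\in\HH^1$, then $w=W_b[h]$ belongs to
$C(\R;\dot H^1)$, solves the linear equation, and has trace $h$. Moreover,
\begin{equation}\label{3.2}
\|w(\cdot+\delta)-w\|_{S^0(\R)}=o(\delta^{1/2})\qquad\text{as }\delta\downarrow0,
\end{equation}
and there is $w_+\in\dot H^1_0$ such that $\|\nabla(w(t)-W_D(t)w_+)\|_2\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $h\in\mathcal D$. The substitutions $\tau=-|\xi|^2\mp\eta^2$, $\eta>0$, give
$W_b[h]=w_1+w_2$ with
\[
w_1=e^{it\Delta}\psi_1,\qquad
w_2=(2\pi)^{-d}\iint e^{ix\cdot\xi-y\eta-it(|\xi|^2-\eta^2)}\,\hat\psi_2(\xi,\eta)\,d\xi\,d\eta,
\]
where
\[
\hat\psi_1=2\eta\,1_{\eta>0}\,\hat h(\xi,-|\xi|^2-\eta^2),\qquad
\hat\psi_2=2\eta\,1_{\eta>0}\,\hat h(\xi,-|\xi|^2+\eta^2).
\]
Since $|\xi|^2+\eta^2$ is comparable to $|\tau|+|\xi|^2$, we have
$\|\psi_j\|_{\dot H^s(\R^d)}\lesssim\|h\|_{\HH^s}$. The estimate for $w_1$ thus follows from
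\cite{KT}.

Let $\Psi=e^{it(\Delta_x-\partial_y^2)}\psi_2$. This group is unitary and has the same
$L^1$--$L^\infty$ decay as $e^{it\Delta}$, so \cite{KT} applies to it too. The identity
$e^{-y\eta}=\frac1\pi\int_\R e^{i\theta y\eta}(1+\theta^2)^{-1}d\theta$, valid for $y,\eta>0$,
gives
\[
w_2(x,y,t)=\frac1\pi\int_\R\Psi(x,\theta y,t)\,\frac{d\theta}{1+\theta^2}.
\]
Hence, for $r=2$ and $r=p$,
\[
\|w_2(t)\|_{L^r(\R^d_+)}\le\frac1\pi\int_\R\frac{|\theta|^{-1/r}}{1+\theta^2}\,d\theta\;
\|\Psi(t)\|_{L^r(\R^d)}\lesssim\|\Psi(t)\|_{L^r(\R^d)} .
\]
The derivatives $\nabla_xw_2$ and $\partial_yw_2$ have the same form as $w_2$, with $\hat\psi_2$
multiplied by $i\xi$ and by $-\eta$. This proves \eqref{3.1}. Continuity in time, the equation
and the trace pass to the limit by density.

For \eqref{3.2}, apply \eqref{3.1} with $s=0$ to $h(\cdot+\delta)-h$. The function
$\delta^{-1}|e^{i\delta\tau}-1|^2$ is at most $2|\tau|$ and tends to zero pointwise, so
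dominated convergence applies.

Finally, put $w_+(x,y)=\psi_1(x,y)-\psi_1(x,-y)$. By density we may assume $h\in\mathcal D$.
Then $\|\nabla w_2(t)\|_2\to0$, by Plancherel's theorem in $x$, the Riemann--Lebesgue lemma in
$\tau$, and dominated convergence. Also
$w_1(t)-W_D(t)w_+=(e^{it\Delta}\psi_1)(x,-y)$. Its phase $-y\eta-t\eta^2$ has $\eta$-derivative
of size at least $y+ct$ on the support of $\hat\psi_1$. Integration by parts in $\eta$ shows
that this term tends to zero in $\dot H^1$.
\end{proof}

The nonlinear term of \eqref{1.1} equals $f(h)$ on the boundary. We therefore need an estimate
for sources that do not vanish there.

\begin{prop}\label{p3.2}
If $\|G\|_{N(I)}<\infty$ and $t_0\in I$, then $\Phi_{t_0}G\in C(I;\dot H^1_0)$ and
\[
\|\Phi_{t_0}G\|_{S^1(I)}\lesssim\|G\|_{N(I)} .
\]
\end{prop}

\begin{proof}
We may assume that $I$ is bounded. Then $G\in L^1_tL^2$, so $\Phi_{t_0}G\in C(I;L^2)$. Let
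$\gamma=G|_{y=0}$ and $b=2(d+1)/(d+2)$. From $|\gamma|^b\le b\int_0^\infty|G|^{b-1}|G_y|\,dy$
and H\"older's inequality,
\[
\|\gamma\|_{L^b_{x,t}}^b\le b\,\|G\|_{L^2}^{b-1}\|G_y\|_{V'}\lesssim\|G\|_N^b .
\]
The gradient of the odd extension of $G$ is the sum of a function in $V'$ and of the term
$2\gamma\otimes\delta_{y=0}$ in its last component. The first part is handled by \cite{KT}.

For the second, let $R(t)\phi=(e^{it\Delta}\phi)|_{y=0}$. Then
\[
R(t)R(s)^*=(4\pi i(t-s))^{-1/2}e^{i(t-s)\Delta_x}.
\]
Its norm from $L^b(\R^{d-1})$ to $L^{b'}(\R^{d-1})$ is at most a constant times $|t-s|$ raised
to the power
\[
-\frac12-(d-1)\Big(\frac12-\frac1{b'}\Big)=-\frac d{d+1}=-\frac2{b'} .
\]
The Hardy--Littlewood--Sobolev inequality gives, for each interval $J\subset I$,
\[
\Big\|\int_Je^{-is\Delta}\big(\gamma(s)\otimes\delta_{y=0}\big)\,ds\Big\|_{L^2(\R^d)}
\lesssim\|\gamma\|_{L^b(\R^{d-1}\times J)} .
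\]
This proves the bound in $C(I;L^2)$ for the Duhamel integral of $\gamma\otimes\delta_{y=0}$.
Combined with the homogeneous endpoint Strichartz estimate, it also b, and the Christ--Kiselev
lemma \cite{CK}, it proves the bound in $L^2_tL^p$. That lemma applies because $b<2$. (To
justify these steps, replace $\delta_{y=0}$ by a Gaussian approximate identity; the constants
are uniform.) The trace of $\Phi_{t_0}G$ vanishes because its extension is odd.
\end{proof}

\section{Local well-posedness}

In this section $h$ is an arbitrary element of $\HH^1$. By \eqref{2.2} and \eqref{3.1}, the
function $U$ in \eqref{2.4} satisfies
\begin{equation}\label{4.1}
\|U\|_{S^1(\R)}\lesssim\|\nabla u(t_0)\|_2+\|h\|_{\HH^1}.
\end{equation}
Lemmas \ref{l4.1}--\ref{l4.3} adapt standard arguments for the Cauchy problem
\cite{C,CKSTT}.

\begin{lemma}\label{l4.1}
Two solutions on a compact interval $I$ that agree at one time are equal.
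\end{lemma}

\begin{proof}
Suppose they agree at $t_0$. Their difference is $D=\Phi_{t_0}(f(u_1)-f(u_2))$. It lies in
$S^0(I)$, because $f(u_j)\in L^2(I;L^{p'})$. We have $|f(u_1)-f(u_2)|\le Q|D|$ with
$Q=C(|u_1|^{p-2}+|u_2|^{p-2})\in C(I;L^{d/2})$. By compactness of $I$, for each $\eps>0$ we can
write $Q=Q_1+Q_2$ with $\|Q_1\|_{L^\infty_tL^{d/2}}\le\eps$ and $Q_2$ bounded. On an interval
$J\ni t_0$, \eqref{2.2} gives
\[
\|D\|_{S^0(J)}\lesssim\big(\eps+|J|\,\|Q_2\|_\infty\big)\|D\|_{S^0(J)} .
\]
Choosing $\eps$ and then $|J|$ small, we get $D=0$ on $J$. Finitely many such steps cover $I$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $\eta_0>0$ be sufficiently small, depending on $d$. If $J$ has left endpoint $t_0$ and
$\|U\|_{X(J)}\le\eta_0$, then \eqref{2.4} has a solution on $J$ with $\|u\|_{X(J)}\le2\eta_0$
and $\|u\|_{S^1(J)}<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{l4.1} it suffices to treat compact $J$. The set
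\[
\{u:\ \|u\|_{X(J)}\le2\eta_0,\ u-U\in V(J)\}
\]
is complete for the distance $\|u_1-u_2\|_V$. For $u$ in this set, \eqref{2.1} and Proposition
\ref{p3.2} give $\|\Phi_{t_0}f(u)\|_{S^1}\lesssim\eta_0^{p-1}$. Also $\Phi_{t_0}f(u)\in V(J)$,
since $f(u)\in L^1(J;L^2)$. By \eqref{2.1} and \eqref{2.2},
\[
\|\Phi_{t_0}(f(u_1)-f(u_2))\|_V\lesssim\eta_0^{p-2}\|u_1-u_2\|_V .
\]
So $u\mapsto U+\Phi_{t_0}f(u)$ is a contraction of the set.
\end{proof}

Since $\|U\|_{X(J)}\to0$ as $J$ shrinks to $t_0$, these lemmas prove Theorem \ref{t1.3}(i).

\begin{lemma}\label{l4.3}
Let $u$ be the maximal solution and let $J\subset[0,T^*)$ have left endpoint $t_0$. Then
$\|u\|_{S^1(J)}$ is bounded by a function of $\|u\|_{Z(J)}$, $\|\nabla u(t_0)\|_2$ and
$\|h\|_{\HH^1}$. If $\|u\|_{Z([0,T^*))}<\infty$, then $T^*=\infty$ and $u$ scatters.
\end{lemma}

\begin{proof}
On a compact interval $J'=[t',t'']\subset J$, Proposition \ref{p3.2}, \eqref{2.1} and
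\eqref{4.1} give
\[
\|u\|_{S^1(J')}\lesssim\|\nabla u(t')\|_2+\|h\|_{\HH^1}+\|u\|_{Z(J')}^{p-2}\|u\|_{S^1(J')} .
\]
The first assertion follows by dividing $J$ into intervals on which $\|u\|_Z$ is small.

If $\|u\|_{Z([0,T^*))}<\infty$, it follows that $\|f(u)\|_{N([0,T^*))}<\infty$. By Proposition
\ref{p3.2}, $W_D(-t)v(t)$ then converges in $\dot H^1_0$ as $t\uparrow T^*$, to a limit $v_+$.
If $T^*$ were finite, Lemma \ref{l4.2} would continue the solution beyond $T^*$. Hence
$T^*=\infty$, and $u$ scatters with $u_+=v_++w_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}(ii)]
Divide $I$ into finitely many intervals on each of which $\|u\|_X$ is so small that the
corresponding function $U$ has $X$-norm at most $\eta_0/2$. Let $J$ be one of them, with left
endpoint $t_0$. By induction we may assume that $u_n(t_0)\to u(t_0)$ in $\dot H^1$. Then
$U_n\to U$ in $S^1(\R)$. For large $n$, Lemma \ref{l4.2} shows that $u_n$ exists on $J$ and
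$\|u_n\|_{X(J)}\le2\eta_0$.

Put $D_n=\Phi_{t_0}(f(u_n)-f(u))$, so that $u_n-u=(U_n-U)+D_n$. On a compact interval
$J'=[t_0,t']\subset J$, \eqref{2.1} and \eqref{2.2} give
\[
\|D_n\|_{V(J')}\lesssim\eta_0^{p-2}\big(\|D_n\|_{V(J')}+|J'|^{1/2}\|U_n-U\|_{Z(J')}\big).
\]
Thus $u_n\to u$ locally in measure. Write $V'=L^r$. The functions $|f'(u_n)-f'(u)|^r$ are
bounded in $L^{(d+4)/4}$ and tend to zero locally in measure, so they tend to zero weakly. The
function $|\nabla u|^r$ lies in the dual space. Therefore
$\|(f'(u_n)-f'(u))\nabla u\|_{V'(J)}\to0$. Now Proposition \ref{p3.2} and \eqref{2.1} give
\[
\|u_n-u\|_{S^1(J)}\lesssim o(1)+\eta_0^{p-2}\|u_n-u\|_{S^1(J)},
\]
and the last term is absorbed.
\end{proof}

The next proposition, together with Lemma \ref{l4.3}, proves Theorem \ref{t1.3}(iii).

\begin{prop}\label{p4.4}
Let $T<T^*$, and suppose that $\sup_{[0,T]}\|\nabla u\|_2\le K$ and $\|h\|_{\HH^1}\le K$. Then
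$\|u\|_{S^1([0,T])}\le C(K)$, where $C(K)$ does not depend on $T$.
\end{prop}

\begin{proof}
Let $\eta\in(0,1)$ be a number depending on $K$, to be chosen below. By \eqref{3.1} we can
divide $[0,T]$ into at most $C(K,\eta)$ intervals $J=[t_0,t_1]$ with $\|w\|_{X(J)}\le\eta$. By
Lemma \ref{l4.3} it is enough to bound $\|u\|_{Z(J)}$ in terms of $K$. Define
\[
z=\Phi_{t_0}f(w),\qquad \beta=w+z,\qquad\tilde v=u-\beta .
\]
Proposition \ref{p3.2} gives $\|z\|_{S^1(J)}\lesssim\eta^{p-1}$, so
$\|\beta\|_{X(J)}\lesssim\eta$. The function $\tilde v$ has zero trace and satisfies
\[
i\tilde v_t+\Delta\tilde v=f(\tilde v)+e,\qquad e=f(\tilde v+\beta)-f(\tilde v)-f(w).
\]
At $y=0$ we have $\tilde v=0$ and $\beta=w=h$, so $e$ vanishes there. Extend $\tilde v$ and $e$
as odd functions of $y$. The equation then holds on $\R^d$, and $\nabla e$ has no singular part
on $y=0$. Also $\sup_J\|\nabla\tilde v\|_{L^2(\R^d)}\le K_1$, with $K_1$ depending only on $K$.

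Let $L=L(K_1)+2$, with $L(\cdot)$ from Theorem \ref{t2.1}. Suppose that the $Z$-norm of the
extended function $\tilde v$ on $J'=[t_0,t']\subset J$ is at most $L$. Then
$\|u\|_{Z(J')}\le L+C$, and Lemma \ref{l4.3} gives $\|\tilde v\|_{X(J')}\le C(K)$. With
$\kappa=\min\{1,p-2\}$ we have, for $y>0$,
\[
|\nabla e|\lesssim|\beta|^\kappa\big(|\tilde v|+|\beta|\big)^{p-2-\kappa}|\nabla\tilde v|
+\big(|\tilde v|+|\beta|\big)^{p-2}|\nabla\beta|+|w|^{p-2}|\nabla w| .
\]
H\"older's inequality yields $\|\nabla e\|_{V'(J')}\le C(K)\eta^\kappa$. Choose $\eta$ so that
this is at most $\eps(K_1,L)$. Theorems \ref{t2.1} and \ref{t2.2} then show that the $Z$-norm of
$\tilde v$ on $J'$ is at most $L-1$. This norm is continuous in $t'$ and vanishes at $t'=t_0$,
so the bound holds on all of $J$. Hence $\|u\|_{Z(J)}\le L+C$.
\end{proof}

\section{Global well-posedness}

It remains to bound the energy. Fix $T<T^*$, and set
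\[
\Lambda=\sup_{0\le t\le T}E(u(t))+\|h\|_{\HH^1}^2+\|h\|_{\HH^1}^p .
\]
By \eqref{3.1} and Sobolev's inequality, on $[0,T]$,
\begin{equation}\label{5.1}
\|\nabla u\|_2^2+\|\nabla v\|_2^2+\|u\|_p^p+\|v\|_p^p+\|w\|_p^p\lesssim\Lambda,\qquad
\|\nabla w\|_{L^2_tL^p}\lesssim\Lambda^{1/p}.
\end{equation}
We write $\langle a,b\rangle=\int_{\R^d_+}a\bar b$ and
$\langle a,b\rangle_0=\int_{\R^{d-1}}a\bar b$.

The solution is not smooth enough for a direct computation, so we mollify it in time. This is
possible because it has half a time derivative in the following sense.

\begin{lemma}\label{l5.1}
As $\delta\downarrow0$, $\|u(\cdot+\delta)-u\|_{S^0([0,T-\delta])}=o(\delta^{1/2})$. The same
holds for $v$.
\end{lemma}

\begin{proof}
Let $D=v(\cdot+\delta)-v$. We have
\[
D(0)=(W_D(\delta)-1)v(0)+\Phi_0f(u)(\delta).
\]
The first term is $o(\delta^{1/2})$ in $L^2$, by dominated convergence on the Fourier side. The
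second has $L^2$ norm at most $\delta^{1/2}\|f(u)\|_{L^2(\R^d_+\times(0,\delta))}
=o(\delta^{1/2})$.

The function $D$ solves the linear Dirichlet problem with source
$f(u(\cdot+\delta))-f(u)\in L^1_tL^2$, so it lies in $S^0$. Let $J$ be an interval, with left
endpoint $t_0$, such that $\|u\|_{Z(J)}+\|u\|_{Z(J+\delta)}$ is small. By \eqref{2.1} and
\eqref{2.2},
\[
\|D\|_{S^0(J)}\lesssim\|D(t_0)\|_2+\|w(\cdot+\delta)-w\|_{V(J)} .
\]
The number of such intervals needed to cover $[0,T-\delta]$ is bounded independently of
$\delta$. The lemma now follows from \eqref{3.2}.
\end{proof}

Choose $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. For a function $\phi$ of time
put $\phi^\eps(t)=\int\rho(s)\phi(t+\eps s)\,ds$, for $0\le t\le T-\eps$. Then
\begin{equation}\label{5.2}
\partial_t\phi^\eps(t)=-\eps^{-1}\int\rho'(s)\big(\phi(t+\eps s)-\phi(t)\big)\,ds .
\end{equation}
By Lemma \ref{l5.1} and \eqref{3.2}, the time derivatives of $u^\eps$, $v^\eps$ and $w^\eps$ are
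smooth functions of $t$ with values in $H^1(\R^d_+)$. With $G=f(u)^\eps\in C_tL^2$ we have
\begin{equation}\label{5.3}
iv^\eps_t+\Delta v^\eps=G,\qquad iw^\eps_t+\Delta w^\eps=0 .
\end{equation}
In particular, the Laplacian of the odd extension of $v^\eps$ lies in $L^2(\R^d)$. Hence
$\nabla v^\eps\in C_tH^1$, and the trace
\[
g_\eps=\partial_yv^\eps|_{y=0}\in C_tL^2(\R^{d-1})
\]
is well defined. This regularity justifies the integrations by parts in the next lemma.

\begin{lemma}\label{l5.2}
Let $a\in C_c^\infty([0,\infty))$ be a real function of $y$ with $a(0)=1$. Then
\begin{align}
\frac d{dt}\im\langle av^\eps_y,v^\eps\rangle&=\|g_\eps\|_2^2
+\int\Big(2a'|v^\eps_y|^2-\frac12a'''|v^\eps|^2\Big)
+\re\langle2av^\eps_y+a'v^\eps,G\rangle,\label{5.4}\\
\frac12\frac d{dt}\big(\|\nabla u^\eps\|_2^2-\|\nabla w^\eps\|_2^2\big)
&=-\re\langle g_\eps,h^\eps_t\rangle_0-\re\langle G,u^\eps_t\rangle .\label{5.5}
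\end{align}
\end{lemma}

\begin{proof}
We omit $\eps$. Since $v=0$ on the boundary, the left side of \eqref{5.4} equals
\[
\im\langle2av_y+a'v,v_t\rangle=-\re\langle2av_y+a'v,\Delta v-G\rangle .
\]
The part $\Delta_xv$ contributes $\int\partial_y(a|\nabla_xv|^2)=0$. The part $v_{yy}$
contributes $\|g\|_2^2+\int(2a'|v_y|^2-\frac12a'''|v|^2)$. This proves \eqref{5.4}.

The left side of \eqref{5.5} equals
$\re\langle\nabla v,\nabla u_t\rangle+\re\langle\nabla w,\nabla v_t\rangle$. The traces of $u_t$
and $v_t$ are $h_t$ and $0$. So this expression is
\[
-\re\langle g,h_t\rangle_0-\re\langle\Delta v,u_t\rangle-\re\langle\Delta w,v_t\rangle .
\]
Substitute \eqref{5.3} and use $\re\langle iv_t,v_t+w_t\rangle+\re\langle iw_t,v_t\rangle=0$.
\end{proof}

We can now prove the trace estimate \eqref{1.5}.

\begin{prop}\label{p5.3}
There is $g\in L^2(\R^{d-1}\times(0,T))$ such that $g_\eps=g^\eps$ and, for every interval
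$I\subset[0,T]$,
\begin{equation}\label{5.6}
\int_I\|g(t)\|_2^2\,dt\lesssim|I|^{1/2}\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $I=[t_1,t_2]\subset[0,T)$. Fix a real $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, and take
$a(y)=\chi(y/\ell)$. Since $v$ has zero trace,
\begin{equation}\label{5.7}
\|v\|_{L^2(y<\ell)}\le\ell\,\|v_y\|_2 .
\end{equation}
As $\eps\to0$ we have
\[
v^\eps\to v\ \text{ in }C(I;\dot H^1),\qquad v^\eps_y\to v_y\ \text{ in }L^2(I;L^p),\qquad
G\to f(u)\ \text{ in }C(I;L^{p'}).
\]
Identity \eqref{5.4} uses only the first equation in \eqref{5.3}, so it also applies to
$v^\eps-v^{\eps'}$. Integrating it over $I$ shows that $g_\eps$ is Cauchy in
$L^2(\R^{d-1}\times I)$. Let $g$ be the limit. From $(g_{\eps'})^\eps=(g_\eps)^{\eps'}$ we get
$g_\eps=g^\eps$.

We now pass to the limit in \eqref{5.4} and rewrite the term containing $f(u)$ and $v_y$. We have
\[
\re\big(\overline{f(u)}\,v_y\big)=\partial_y\big(F(u)-F(w)\big)
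-\re\big(\overline{(f(u)-f(w))}\,w_y\big).
\]
For almost every $t$, the function $F(u)-F(w)$ lies in $W^{1,1}(\R^d_+)$ and has zero trace.
Therefore
\begin{align}
\int_I\|g\|_2^2\,dt={}&\Big[\im\langle av_y,v\rangle\Big]_{t_1}^{t_2}
-\int_I\!\int\Big(2a'|v_y|^2-\frac12a'''|v|^2\Big)\nonumber\\
&+\int_I\!\int a'\Big(2F(u)-2F(w)-\re\big(\overline{f(u)}v\big)\Big)
+2\re\int_I\langle aw_y,f(u)-f(w)\rangle\,dt.\label{5.8}
\end{align}
By \eqref{5.1} and \eqref{5.7}, the first term on the right is $O(\ell\Lambda)$, and the second
and third are $O(|I|\ell^{-1}\Lambda)$. The last is bounded by a constant times
\[
|I|^{1/2}\,\|w_y\|_{L^2_tL^p}\,\|f(u)-f(w)\|_{L^\infty_tL^{p'}}
\lesssim|I|^{1/2}\Lambda^{1/p}\Lambda^{1/p'}=|I|^{1/2}\Lambda .
\]
Take $\ell=|I|^{1/2}$. Intervals ending at $T$ follow by monotone convergence.
\end{proof}

\begin{prop}\label{p5.4}
Let $\mathcal E(t)=E(u(t))-\frac12\|\nabla w(t)\|_2^2$. For $0\le t\le T$,
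\begin{equation}\label{5.9}
|\mathcal E(t)-\mathcal E(0)|\lesssim\Lambda^{1/2}\|h_t\|_{\B(0,T)},\qquad
|\mathcal E(t)-\mathcal E(0)|\le\|g\|_{L^2}\|h_t\|_{L^2},
\end{equation}
whenever the right sides are finite. The $L^2$ norms are taken over $\R^{d-1}\times(0,T)$.
\end{prop}

\begin{proof}
By continuity it suffices to treat $t=t_1<T$. We use a commutator argument in the manner of
\cite{CET}. By \eqref{2.1}, \eqref{5.2} and Lemma \ref{l5.1}, on $[0,t_1]$,
\[
\|f(u)^\eps-f(u)\|_{V'}+\|f(u^\eps)-f(u)\|_{V'}=o(\eps^{1/2}),\qquad
\|u^\eps_t\|_V=o(\eps^{-1/2}).
\]
Hence
\[
\re\int_0^{t_1}\langle G,u^\eps_t\rangle\,dt
=\re\int_0^{t_1}\langle f(u^\eps),u^\eps_t\rangle\,dt+o(1)
=\Big[\int F(u)\Big]_0^{t_1}+o(1).
\]
Integrating \eqref{5.5} gives
\[
\mathcal E(t_1)-\mathcal E(0)
=-\lim_{\eps\to0}\re\int_0^{t_1}\langle g^\eps,h^\eps_t\rangle_0\,dt .
\]
The second inequality in \eqref{5.9} follows at once.

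For the first, write $h_t=\sum b_j$ as in Definition \ref{d1.2}. The last integral is an
average, over $\sigma,\sigma'\in(0,\eps)$, of
$\int_0^{t_1}\langle g(t+\sigma'),h_t(t+\sigma)\rangle_0\,dt$. The function $b_j(t+\sigma)$
vanishes for $t$ outside an interval of length $|I_j|$. By \eqref{5.6}, each of these integrals
is therefore bounded by
\[
C\Lambda^{1/2}\sum_j|I_j|^{1/4}\|b_j\|_{L^2}.
\]
Take the infimum over all representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Let $T<T^*$. By Proposition \ref{p5.4} and \eqref{3.1},
\[
\Lambda\lesssim E(\varphi)+\|h\|_{\HH^1}^2+\|h\|_{\HH^1}^p+\Lambda^{1/2}\|h_t\|_{\B(0,T)} .
\]
Since $\Lambda<\infty$, this gives \eqref{1.4}. If $T^*$ were finite, the energy would be
bounded on $[0,T^*)$, because $\|h_t\|_{\B(0,T)}\le\|h_t\|_{\B(0,T^*)}$. This contradicts
Theorem \ref{t1.3}(iii), so $T^*=\infty$. The bound in $S^1$ is Proposition \ref{p4.4}. If
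$h_t\in\B(0,\infty)$, the energy is bounded on $[0,\infty)$, and $u$ scatters by Theorem
\ref{t1.3}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
(i) Let $h$ belong to \eqref{1.3}. Reflection and a cutoff in $t$ extend it to an element of
$H^1(\R;L^2)\cap L^2(\R;H^{3/2})$. Since $(|\tau|+|\xi|^2)^{3/2}\lesssim1+\tau^2+|\xi|^3$, the
extension lies in $\HH^0\cap\HH^1$. On a bounded interval $L^2\subset\B$, so Theorem \ref{t1.4}
applies. We have $w\in C_tL^2$, $v(0)\in L^2$ and $f(u)\in L^1_{\rm loc}L^2$. Thus \eqref{2.4}
shows that $u\in C_tH^1$. By Lemma \ref{l4.1}, the solutions obtained for different $T$ agree.

Now suppose that \eqref{1.3} holds with $T=\infty$. We bound the energy uniformly in time,
arguing as in \cite{CB,SB}. For finite $T$ let
\[
m=\sup_{[0,T]}\|v\|_2,\qquad\Gamma=\|g\|_{L^2(\R^{d-1}\times(0,T))} .
\]
The constants below depend on $\varphi$ and $h$, but not on $T$. For $k\in\HH^0\cap L^2$ and
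$\phi=W_b[k]$, Green's formula gives
\[
\Big[i\langle v,\phi\rangle\Big]_0^t=\int_0^t\langle f(u),\phi\rangle\,ds
+\int_0^t\langle g,k\rangle_0\,ds .
\]
Indeed, this follows from \eqref{5.3} when $k\in\mathcal D$, and in general by density. We apply
it with $\phi=w$ and with $\phi=w_y$. In the second case $\hat k=-\zeta\hat h$, and this $k$ lies
in $\HH^0\cap L^2$. We obtain, for $t\le T$,
\begin{equation}\label{5.10}
\Big|\int_0^t\langle f(u),w\rangle\,ds\Big|+\Big|\int_0^t\langle f(u),w_y\rangle\,ds\Big|
\lesssim m+\Gamma .
\end{equation}
Since $\frac d{dt}\|v\|_2^2=2\im\langle f(u),v\rangle=-2\im\langle f(u),w\rangle$, it follows
that $m^2\lesssim1+\Gamma$. The second inequality in \eqref{5.9} gives
$\Lambda\lesssim1+\Gamma$.

Finally, let $\ell\to\infty$ in \eqref{5.8}. The terms with $a'$ and $a'''$ tend to zero. By
\eqref{2.1} and \eqref{3.1},
\[
\int_\R|\langle f(w),w_y\rangle|\,dt\le\|w\|_Z^{p-2}\|w\|_V\|w_y\|_V\lesssim1 .
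\]
With \eqref{5.10} this yields
\[
\Gamma^2\lesssim m\Lambda^{1/2}+1+m+\Gamma\lesssim1+\Gamma .
\]
So $\Gamma$ and $\Lambda$ are bounded independently of $T$, and $u$ scatters by Theorem
\ref{t1.3}(iii).

(ii) The set is open by Theorem \ref{t1.3}(ii) and Lemma \ref{l4.3}. Given a compatible pair
$(\varphi,h)$, choose $h_n\in C_c^\infty$ with $h_n\to h$ in $\HH^1$, and put
\[
\varphi_n=\varphi+W_b[h_n-h]\big|_{t=0}.
\]
The pairs $(\varphi_n,h_n)$ are compatible and converge to $(\varphi,h)$. Their solutions
scatter by Theorem \ref{t1.4}.
\end{proof}

\end{document}
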